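\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{proof}{\noindent {\it Proof.~~}\ }{\ \rule{1mm}{2mm}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A short proof of Hamidoune's theorem on iterated image size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $v$ be a point of a reflexive, locally finite, point-symmetric relation
$\Gamma$. Hamidoune proved that
$$|\Gamma^{j}(v)|\ge |\Gamma^{j-1}(v)|+|\Gamma(v)|-1$$
whenever $j\ge 1$ and $\Gamma^j(v)\cap\Gamma^-(v)=\{v\}$.
We derive this inequality, and its later extension from balls to finite sets,
from one submodular inequality and the pigeonhole principle. The proof needs
neither the theory of atoms nor an induction, and it does not distinguish
between finite and infinite relations.
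\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite subsets of a group, with $A\cap B^{-1}=\{1\}$.
The Scherk--Kemperman Theorem \cite{Kemp} asserts that $|AB|\ge |A|+|B|-1$.
One of its consequences is Shepherdson's result \cite{sheph} on short zero sums
in finite abelian groups.

A related problem for digraphs is the conjecture of Caccetta and
H\"aggkvist \cite{CH}: a finite loopless digraph with minimum outdegree $r\ge1$
and girth $g$ has at least $1+r(g-1)$ vertices. Hamidoune \cite{HEJC} settled
the vertex-transitive case, and Nathanson \cite{Nat} gives a derivation of that
case from Kemperman's inequality. Motivated by a conjecture of Seymour,
Hamidoune then obtained the following result \cite{Hiter}:

\medskip
{\it If $\Gamma=(V,E)$ is reflexive, locally finite and point-symmetric, and if
$v\in V$ and $j\ge1$ satisfy $\Gamma^j(v)\cap\Gamma^-(v)=\{v\}$, then}
\begin{equation}\label{ball}
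|\Gamma^{j}(v)|\ge |\Gamma^{j-1}(v)|+|\Gamma(v)|-1.
\end{equation}

The proof in \cite{Hiter} rests on the structure of atoms, an induction on the
degree and, in one case, a passage to the reverse relation. For $V$ finite and
$j=2$, the inequality now also follows from Seymour's Second Neighborhood
Conjecture, proved by OpenAI; see \cite{BCCT} for a shorter proof.

The simplest earlier proof of the full statement that we know is also
Hamidoune's \cite{HM,HS}. It builds on work of Mader \cite{Mader} on finite
digraphs, and it bounds the image of every finite set $F$ with
$F\cap\Gamma^-(v)=\{v\}$. In the version of \cite{HS} it has two stages.
In the first, an extremal set $K_x$, called the kernel, is attached to each
point $x$. Kernels are shown to be unique and to be permuted by the
automorphisms. The relation $x\mapsto K_x\cap\Gamma(x)$ is therefore
point-symmetric, and for finite $V$ one concludes from the equality of its
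indegree and outdegree. For infinite point-symmetric relations these two degrees
may differ, so there is a second stage. One shows that distinct weak atoms are
disjoint and that a weak atom induces a finite point-symmetric relation, applies
the first stage to that relation, and returns to $\Gamma$ by a further boundary
estimate.

Our proof keeps the kernels, together with the fact, due to Mader and Hamidoune,
that $x\in K_y$ implies $y\in\Gamma(K_x)$ or $K_x\subset K_y$. We reprove this
fact; for its history we follow \cite[Section 3]{HS}. The new observation is that
{\it a nonempty finite set with smallest boundary contains the kernel of each of
its points}. The pigeonhole principle then applies inside this set, whether $V$
is finite or not, and the second stage disappears. The first stage also becomes
shorter. We count all the kernels through a point, and use only that they have
the same size and the same boundary size. Neither their uniqueness nor the
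symmetry of an auxiliary relation is needed. The old fact and the new observation
both come from Lemma~\ref{absorb}, which with Theorem~\ref{main} makes up the
whole proof.

\section{Terminology}

We follow the notation of \cite{Hiter}. A {\em relation} is a pair
$\Gamma=(V,E)$ with $E\subset V\times V$, where $V$ may be infinite. Inclusions
are not assumed to be strict. For $x\in V$ and $X\subset V$, put
$$\Gamma(x)=\{y:(x,y)\in E\},\qquad \Gamma^-(x)=\{y:(y,x)\in E\},\qquad
\Gamma(X)=\bigcup_{x\in X}\Gamma(x).$$
The iterated images of $x$ are $\Gamma^0(x)=\{x\}$ and
$\Gamma^j(x)=\Gamma(\Gamma^{j-1}(x))$ for $j\ge 1$.

We call $\Gamma$ {\em reflexive} if $x\in\Gamma(x)$ for every $x$, and
{\em locally finite} if every $\Gamma(x)$ is finite. The sets $\Gamma^-(x)$ are
allowed to be infinite. An {\em automorphism} is a permutation $f$ of $V$ with
$\Gamma(f(x))=f(\Gamma(x))$ for every $x$. When the automorphisms act
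transitively on $V$, the relation is {\em point-symmetric}. In that case
$|\Gamma(x)|$ does not depend on $x$, and is called the {\em degree} of $\Gamma$.

\section{Connectivity}

Throughout this section $\Gamma$ is reflexive and locally finite. The
{\em boundary} of a finite set $X\subset V$ is $\partial(X)=\Gamma(X)\setminus X$,
so that $|\partial(X)|=|\Gamma(X)|-|X|$.

As in \cite{HS}, a finite set $X$ with $X\cap\Gamma^-(x)=\{x\}$ is called an
{\em $x$-Moser set}. The set $\{x\}$ is an example. Among the $x$-Moser sets $X$
minimizing $|\partial(X)|$, one with the fewest elements is called an
{\em $x$-kernel}.

\begin{lemma}\label{absorb}
Let $K$ be an $x$-kernel and let $Y$ be a finite set containing $x$. If
$|\partial(Y\cup K)|\ge|\partial(Y)|$, then $K\subset Y$.
\end{lemma}

\begin{proof}
Since $\Gamma(Y\cup K)=\Gamma(Y)\cup\Gamma(K)$ and
$\Gamma(Y\cap K)\subset\Gamma(Y)\cap\Gamma(K)$, inclusion--exclusion gives the
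usual submodular inequality
$$|\partial(Y\cap K)|+|\partial(Y\cup K)|\le|\partial(Y)|+|\partial(K)|.$$
Hence $|\partial(Y\cap K)|\le|\partial(K)|$. But $Y\cap K$ is an $x$-Moser set
contained in the $x$-kernel $K$, so $Y\cap K=K$.
\end{proof}

\section{Iterated image size}

We prove (\ref{ball}) in the stronger form given in \cite{HM,HS}.

\begin{theorem}\label{main}
Suppose that $\Gamma=(V,E)$ is reflexive, locally finite and point-symmetric,
and let $v\in V$. Every finite set $F$ with $F\cap\Gamma^-(v)=\{v\}$ satisfies
$$|\Gamma(F)|\ge|F|+|\Gamma(v)|-1.$$
\end{theorem}

\begin{proof}
Take a $v$-kernel, with $k$ elements say. For each $x\in V$, let $K_x$ be its
image under some automorphism sending $v$ to $x$. Then $K_x$ is an $x$-kernel,
$|K_x|=k$ and $|\partial(K_x)|\le|\partial(F)|$.

Choose a nonempty finite set $W\subset V$ with $|\partial(W)|$ as small as
possible. By Lemma~\ref{absorb}, $K_y\subset W$ for every $y\in W$. As
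$\sum_{y\in W}|K_y|=k|W|$, some point $x\in W$ belongs to $K_y$ for at least $k$
values of $y$. Fix such an $x$. We claim that
\begin{equation}\label{back}
x\in K_y\ \mbox{ and }\ y\ne x\quad\Longrightarrow\quad
y\in\Gamma(K_x)\setminus\Gamma(x).
\end{equation}
Indeed, $y\notin\Gamma(x)$ because $K_y$ is a $y$-Moser set. Suppose that
$y\notin\Gamma(K_x)$. Then $K_y\cup K_x$ is a $y$-Moser set, so
$|\partial(K_y\cup K_x)|\ge|\partial(K_y)|$. Lemma~\ref{absorb}, with $K=K_x$ and
$Y=K_y$, gives $K_x\subset K_y$. This is impossible, since both sets have $k$
elements and $y\in K_y\setminus K_x$.

By (\ref{back}), the set $\Gamma(K_x)$ contains $\Gamma(x)$ and at least $k-1$
other points. Therefore
$$|\Gamma(F)|-|F|\ \ge\ |\partial(K_x)|\ =\ |\Gamma(K_x)|-k\ \ge\ |\Gamma(x)|-1
\ =\ |\Gamma(v)|-1.$$
\end{proof}

The main theorem of \cite{Hiter} is the case where $F$ is an iterated image.

\begin{corollary}[\cite{Hiter,HM}]\label{spheres}
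Let $\Gamma$ and $v$ be as in Theorem~\ref{main}, and let $j\ge1$. Assume that
$\Gamma^{j}(v)\cap\Gamma^-(v)=\{v\}$, or merely that
$\Gamma^{j-1}(v)\cap\Gamma^-(v)=\{v\}$. Then
$$|\Gamma^{j}(v)|\ge|\Gamma^{j-1}(v)|+|\Gamma(v)|-1
\qquad\mbox{and}\qquad
|\Gamma^j(v)|\ge1+j(|\Gamma(v)|-1).$$
\end{corollary}

\begin{proof}
The sets $\{v\}=\Gamma^0(v)\subset\Gamma^1(v)\subset\cdots$ are finite and
nested. Under either assumption, Theorem~\ref{main} thus applies to
$F=\Gamma^{i-1}(v)$ for $1\le i\le j$. The case $i=j$ is the first inequality,
and summing over $i$ gives the second.
\end{proof}

We end by recalling how the Caccetta--H\"aggkvist bound follows for
point-symmetric digraphs.

\begin{corollary}[\cite{HEJC}]
Let $D=(V,E)$ be a finite loopless point-symmetric relation of degree $r\ge1$,
whose shortest directed cycle has length $g$. Then $|V|\ge1+r(g-1)$.
\end{corollary}

\begin{proof}
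Add a loop at every point to obtain a relation $\Gamma$ of degree $r+1$, and take
$v\in V$. A point of $\Gamma^{g-2}(v)\cap\Gamma^-(v)$ other than $v$ would lie on
a directed cycle of $D$ of length at most $g-1$. So Corollary~\ref{spheres}
applies with $j=g-1$, and $|V|\ge|\Gamma^{g-1}(v)|\ge1+r(g-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCT} R. Bourneuf, P. Charbit, S. Coulomb and S. Thomass\'e, A short
proof of Seymour's Second Neighborhood Conjecture, arXiv:2611.32872 (2026).

\bibitem{CH} L. Caccetta and R. H\"aggkvist, On minimal digraphs with given
girth, Congr. Numer. 21 (1978), 181--187.

\bibitem{HEJC} Y.O. Hamidoune, An application of connectivity theory in graphs to
factorizations of elements in groups, European J. Combin. 2 (1981), 349--355.

\bibitem{Hiter} Y.O. Hamidoune, On iterated image size for point-symmetric
relations, arXiv:0704.0459 (2007).

\bibitem{HM} Y.O. Hamidoune, Extensions of the Moser-Scherck-Kemperman-Wehn
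Theorem, arXiv:0902.1680 (2009).

\bibitem{HS} Y.O. Hamidoune, Extensions of the Scherck-Kemperman Theorem,
arXiv:0909.5664 (2009).

\bibitem{Kemp} J.H.B. Kemperman, On complexes in a semigroup, Indag. Math. 18
(1956), 247--254.

\bibitem{Mader} W. Mader, Existence of openly disjoint circuits through a vertex,
J. Graph Theory 63 (2010), 93--105.

\bibitem{Nat} M.B. Nathanson, The Caccetta-H\"aggkvist conjecture and additive
number theory, arXiv:math/0603469 (2006).

\bibitem{sheph} J.C. Shepherdson, On the addition of elements of a sequence,
J. London Math. Soc. 22 (1947), 85--88.

\end{thebibliography}
\end{document}
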